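\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Hahn--Banach smooth subtriples of real JB$^*$-triples]
{Hahn--Banach smooth subtriples of real JB$^*$-triples without classification
or separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Peralta, Su and Zhang proved that a Hahn--Banach smooth closed subtriple
$I$ of a real JB$^*$-triple $E$ is an inner ideal, provided that $I^*$ is
separable and that no projection of $I^{**}$ onto a Cartan factor summand of
$E^{**}$ has rank one. We give a short proof, which also shows that
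separability is unnecessary. One argument, based on the Jordan identity and
valid in every real JBW$^*$-triple factor, replaces the case-by-case study of
Cartan factors. The Krein--Milman theorem reduces the general case to that of
a factor. We also shorten the proof of their result that the Hahn--Banach
smooth subtriples are exactly the hereditary ones.
\end{abstract}

\maketitle

\section{Introduction}

The norm of an operator algebra often detects its algebraic substructures. The
same is true of a complex JB$^*$-triple, whose closed ideals are the
$M$-ideals of the underlying Banach space \cite{BT}. Inner ideals are detected
by a weaker geometric property. A closed subspace $Z$ of a Banach space $X$ is
\emph{Hahn--Banach smooth} when each $\varphi\in Z^*$ has exactly one
extension of the same norm in $X^*$. For a weak$^*$-closed subspace of a dual
space, \emph{weak$^*$-Hahn--Banach smoothness} is the same requirement with
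both functionals weak$^*$-continuous. Edwards and R\"uttimann \cite{ER92}
showed that, among the closed subtriples of a complex JB$^*$-triple, the
Hahn--Banach smooth ones are the inner ideals.

Over the reals this already fails for $\mathbb R\subseteq\mathbb C$. Li,
Peralta, Su and Zhang \cite{LPSZ} showed that in a real JB$^*$-triple
Hahn--Banach smoothness characterizes the hereditary subtriples instead. Their
paper culminates in the following result \cite[Theorem 5.1]{LPSZ}. A closed
subtriple $I$ of a real JB$^*$-triple $E$ is an inner ideal whenever
\begin{enumerate}[$(a)$]
\item the dual of $I$ is separable;
\item $I$ is Hahn--Banach smooth in $E$;
\item for each real or complex Cartan factor summand of the atomic part of
$E^{**}$, the image of $I^{**}$ in that summand is zero or has rank at least
two.
\end{enumerate}
Their proof follows Kaup's classification of real Cartan factors \cite{Kaup}.
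It treats in turn the reduced spin factors, the other reduced factors, the
complex Cartan factors and two quaternionic series. It then uses $(a)$ and
Rainwater's theorem to return from the atomic part of $E^{**}$ to $E$.

In this note we prove that $(b)$ and $(c)$ suffice (Theorem~\ref{t main}).
The proof has three parts and uses no result from \cite{LPSZ}. First, $(b)$
implies that $I^{**}$ contains the self-adjoint part of the Peirce-$2$ space
in $E^{**}$ of each of its tripotents (Lemma~\ref{l H}). Next, suppose that
$J$ is a weak$^*$-closed subtriple with this property, and of rank at least
two, in an arbitrary factor $W$. We show that
\[
T=\{a\in J:\ \{a,W,J\}\subseteq J\}
\]
is a non-zero ideal of $J$ with zero complement, so that $J$ is an inner ideal
(Theorem~\ref{t factor}). Finally, each extreme point of the unit ball of the
annihilator of $I$ is supported on a factor summand of $E^{**}$. We do not
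need to know that this factor is atomic, and this is why separability can be
dropped.

Section~\ref{sec hereditary} contains Lemma~\ref{l H}. The rest of that
section, which the proof of the main theorem does not use, reproves the
characterization by hereditary subtriples without the ultraproducts and the
strong$^*$-topology employed in \cite{LPSZ}. Section~\ref{sec factors} deals
with factors. Section~\ref{sec applications} proves the main theorem and
recovers the results of \cite{LPSZ} on atomic triples.

\subsection{Notation and preliminaries}

A \emph{real JB$^*$-triple} is a closed real subtriple $E$ of a complex
JB$^*$-triple \cite{IKR}. It is a \emph{real JBW$^*$-triple} if it is a dual
Banach space. The product is symmetric in its outer variables and satisfies
the Jordan identity
\begin{equation}\label{eq Jordan}
\{x,y,\{a,b,c\}\}=\{\{x,y,a\},b,c\}-\{a,\{y,x,b\},c\}+\{a,b,\{x,y,c\}\}.
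\end{equation}
We write $L(a,b)x=\{a,b,x\}$ and $Q(a)x=\{a,x,a\}$. A closed subspace $I$ is
an \emph{inner ideal} if $\{I,E,I\}\subseteq I$, and an \emph{ideal} if
$\{E,E,I\}+\{E,I,E\}\subseteq I$. Elements $a,b$ are \emph{orthogonal} if
$L(a,b)=0$. A non-zero subtriple has \emph{rank at least two} if it contains
two non-zero orthogonal elements, and \emph{rank one} otherwise. A
\emph{factor} is a non-zero real JBW$^*$-triple with no weak$^*$-closed ideals
other than zero and itself.

Throughout, $W$ is a real JBW$^*$-triple. We use the following standard facts.

\smallskip\noindent
\textbf{Biduals} \cite{IKR,MP}. The product of $W$ is separately
weak$^*$-continuous, and $W$ is the fixed-point set of a weak$^*$-continuous
conjugation on a complex JBW$^*$-triple. The bidual $E^{**}$ is a real
JBW$^*$-triple. For a closed subtriple $I$ of $E$, we identify $I^{**}$ with
the weak$^*$-closure of $I$. This is a subtriple, and $I^{**}\cap E=I$. By
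definition, $I$ is Hahn--Banach smooth in $E$ exactly when $I^{**}$ is
weak$^*$-Hahn--Banach smooth in $E^{**}$.

\smallskip\noindent
\textbf{Peirce calculus} \cite{FR85,Horn,PS}. Let $e=\{e,e,e\}$ be a tripotent
in $W$. Then $W=W_0(e)\oplus W_1(e)\oplus W_2(e)$, where $W_k(e)$ is the
$k/2$-eigenspace of $L(e,e)$. The corresponding projections $P_k(e)$ are
contractive and are polynomials in $L(e,e)$, and $P_2(e)=Q(e)^2$. With
$W_k(e)=\{0\}$ for $k\notin\{0,1,2\}$, we have
\begin{gather*}
\{W_i(e),W_j(e),W_k(e)\}\subseteq W_{i-j+k}(e),\\
\{W_2(e),W_0(e),W\}=\{W_0(e),W_2(e),W\}=\{0\}.
\end{gather*}
If $p,q$ are orthogonal tripotents, then $p\pm q$ are tripotents,
$W_2(p)\subseteq W_0(q)$, and the Peirce projections of $p$ commute with those
of $q$.

The space $W^1(e)=\{x:Q(e)x=x\}$ is a JBW-algebra with product
$x\circ y=\{x,e,y\}$ and unit $e$, and its Jordan triple product is that of
$W$. It is the range of the contractive weak$^*$-continuous projection
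\[
P^1(e)=\tfrac12\big(Q(e)+Q(e)^2\big).
\]
A non-zero tripotent $e$ is \emph{minimal} if $W^1(e)=\mathbb Re$.

\smallskip\noindent
\textbf{JBW-algebras} \cite{HOS}. A JBW-algebra is the closed linear span of
its projections. Every normal functional on it is a difference of two positive
normal functionals, and a positive functional attains its norm at the unit.

\smallskip\noindent
\textbf{Range tripotents} (\cite[\S3]{ER88} and complexification). An element
$a$ has odd roots $a^{[1/(2n-1)]}$ in the closed subtriple it generates. If
$a\in W$, these converge weak$^*$ to a tripotent $r(a)$, and
$0\le a\le\|a\|\,r(a)$ in $W^1(r(a))$. Orthogonal elements have orthogonal
range tripotents. A weak$^*$-closed subtriple contains the range tripotents of
its elements, and so is the closed linear span of its tripotents.

\smallskip\noindent
\textbf{Ideals.} Each weak$^*$-closed ideal $C$ of $W$ has a unique
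complementary weak$^*$-closed ideal $N$. We have $W=C\oplus^{\infty}N$, with
products computed componentwise. In the complex case this is \cite[Theorem 4.2,
Lemmas 4.3 and 4.4]{Horn}. The real case follows by applying it to $C+iC$,
whose complement is invariant under the conjugation by uniqueness. We write
$\pi_C$ for the projection onto $C$ along $N$.

A closed subspace $K$ of $E$ with $\{E,E,K\}\subseteq K$ is already an ideal
(cf.\ \cite{BC}). Indeed, each element of $K$ is $\{b,b,b\}$ for some
$b\in K$. Since $L(b,b)E\subseteq K$, identity \eqref{eq Jordan} gives
\[
\{x,\{b,b,b\},y\}=\{\{b,b,x\},b,y\}+\{x,b,\{b,b,y\}\}-\{b,b,\{x,b,y\}\}\in K.
\]

\section{Unique extensions and hereditary subtriples}\label{sec hereditary}

For a weak$^*$-closed subtriple $J$ of $W$, consider the condition
\begin{equation}\label{eq H}
W^1(e)\subseteq J\quad\text{for every tripotent }e\in J.\tag{H}
\end{equation}
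The next lemma is one implication of \cite[Theorem 2.1]{LPSZ}, where it is
deduced from \cite[Lemma 2.1]{ER92}. We prove it directly, by the classical
device of splitting an annihilating functional into positive parts.

\begin{lemma}\label{l H}
Every weak$^*$-Hahn--Banach smooth weak$^*$-closed subtriple $J$ of $W$
satisfies \eqref{eq H}.
\end{lemma}

\begin{proof}
Let $e\in J$ be a tripotent, and let $f\in W_*$ vanish on $J$. Write
$f|_{W^1(e)}=f_1-f_2$ with $f_1,f_2$ positive and normal, and put
$\varphi_k=f_k\circ P^1(e)\in W_*$. Then
$\|\varphi_k\|=\varphi_k(e)=\|\varphi_k|_J\|$. Since $P^1(e)J\subseteq J$, the
difference $\varphi_1-\varphi_2=f\circ P^1(e)$ vanishes on $J$. Uniqueness of
extensions gives $\varphi_1=\varphi_2$, so $f$ vanishes on $W^1(e)$. The
bipolar theorem now yields $W^1(e)\subseteq J$.
\end{proof}

The reader interested only in the main theorem may pass to
Section~\ref{sec factors}.

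For the converse we follow the scheme of \cite[Theorem 2.2]{LPSZ}, but replace
the ultraproduct argument of \cite[Lemma 2.1]{LPSZ} by Taylor's formula. The
inner derivation used below also appears in the proof of
\cite[Proposition 2.1]{FMoP}. Recall that
$\|\{x,y,z\}\|\le\|x\|\|y\|\|z\|$ \cite{FR86}, that
$\|x+y\|=\max\{\|x\|,\|y\|\}$ for $x\in W_2(e)$ and $y\in W_0(e)$
\cite{FR85}, and that triple automorphisms are isometric \cite{IKR}.

\begin{lemma}\label{l estimate}
Let $e\in W$ be a tripotent and let $\varphi\in W^*$ have norm one. Then
\[
\|\varphi-\varphi\circ P^1(e)\|\le\frac{1-\varphi(e)}{t}+18\,t
\qquad(0<t\le1).
\]
\end{lemma}

\begin{proof}
Let $\|x\|\le1$. Write $x-P^1(e)x=x_-+x_1+x_0$, where $x_k=P_k(e)x$ and
$x_-=\frac12(Q(e)^2-Q(e))x$. Set $y=\frac12x_-+2x_1$ and $D=L(y,e)-L(e,y)$.
Then $\|D\|\le5$ and $De=x_-+x_1$. By \eqref{eq Jordan}, $D$ is a triple
derivation, so each $\exp(sD)$ is an automorphism. The curve
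\[
\gamma(s)=\exp(sD)(e+sx_0)\qquad(0\le s\le1)
\]
therefore stays in the unit ball. It satisfies $\gamma(0)=e$,
$\gamma'(0)=x-P^1(e)x$ and $\|\gamma''(s)\|\le\|D\|^2+2\|D\|\le35$. Hence
\[
1\ge\varphi(\gamma(t))\ge\varphi(e)+t\,\varphi\big(x-P^1(e)x\big)-18t^2 .
\]
Take the supremum over $x$.
\end{proof}

For $a\in E$, let $E(a)$ be the norm closure of $Q(a)E$. By
\cite[Proposition 2.1]{BCZ} and complexification,
$E(a)_{sa}=E(a)\cap(E^{**})^1(r(a))$ is a weak$^*$-dense JB-subalgebra of
$(E^{**})^1(r(a))$. As in \cite{LPSZ}, a closed subtriple $I$ is called
\emph{hereditary} if, for each $a\in I$, the conditions $b\in I(a)_{sa}$,
$c\in E(a)_{sa}$ and $0\le c\le b$ force $c\in I$. The next two statements are
\cite[Theorems 2.1--2.4]{LPSZ}.

\begin{theorem}\label{t hereditary}
For a closed subtriple $I$ of a real JB$^*$-triple $E$, the following are
equivalent:
\begin{enumerate}[$(a)$]
\item $I$ is Hahn--Banach smooth;
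\item $(E^{**})^1(r(a))\cap E\subseteq I$ for every $a\in I$;
\item $I$ is hereditary.
\end{enumerate}
In particular, inner ideals are Hahn--Banach smooth.
\end{theorem}

\begin{proof}
Put $W=E^{**}$ and $J=I^{**}$. Lemma~\ref{l H} gives $(a)\Rightarrow(b)$, and
$(b)\Rightarrow(c)$ is immediate. An inner ideal contains $E(a)$ along with
$a$, so it satisfies $(c)$.

$(c)\Rightarrow(a)$ Let $a\in I$ and $r=r(a)$. For $b\in I(a)_{sa}$ and
$0\le x\in E(a)_{sa}$ we have $0\le\{b,x,b\}\le\|x\|\,b\circ b$, so
$\{b,x,b\}\in I$. By linearity and polarization,
$\{I(a)_{sa},E(a)_{sa},I(a)_{sa}\}\subseteq I$. Taking weak$^*$-limits in one
variable at a time, we get $W^1(r)=\{r,W^1(r),r\}\subseteq J$.

Now let $\varphi_1,\varphi_2\in E^*$ be norm-one extensions of a norm-one
$\varphi\in I^*$. They agree on $J$. Choose norm-one $a_n\in I$ with
$\varphi(a_n)\to1$, and put $r_n=r(a_n)$. Since $\|2a_n-r_n\|\le1$, we have
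$\varphi_k(r_n)\ge2\varphi(a_n)-1\to1$. Lemma~\ref{l estimate} and the
inclusions $W^1(r_n)\subseteq J$ give
\[
\varphi_1=\lim_n\varphi_1\circ P^1(r_n)=\lim_n\varphi_2\circ P^1(r_n)
=\varphi_2.\qedhere
\]
\end{proof}

\begin{theorem}\label{t hereditary weak}
For a weak$^*$-closed subtriple $J$ of $W$, the following are equivalent:
\begin{enumerate}[$(a)$]
\item $J$ is weak$^*$-Hahn--Banach smooth;
\item $J$ satisfies \eqref{eq H};
\item $J$ is hereditary.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$ is Lemma~\ref{l H}.

$(b)\Rightarrow(a)$ A norm-one $\varphi\in J_*$ takes the value $1$ at some
norm-one $a\in J$. It does so at $e=r(a)$ too, because $\|2a-e\|\le1$. By
\eqref{eq H}, $\varphi\circ P^1(e)$ is a well-defined norm-one element of
$W_*$. Lemma~\ref{l estimate} applied in $J$ shows that it extends $\varphi$.
Applied in $W$, it shows that any norm-one extension $\psi$ equals
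$\psi\circ P^1(e)=\varphi\circ P^1(e)$.

$(b)\Rightarrow(c)$ Let $a\in J$ have odd roots $a_n$, and let
$c\in W(a)_{sa}$ and $f\in W_*$. The limit $\lim_m\lim_n f(\{a_n,c,a_m\})$
equals $f(c)$ when computed in $W^{**}$. Computed in $W$ it equals
$f(Q(r)c)$, where $r$ is the range tripotent of $a$ in $W$. Thus
$c\in W^1(r)\subseteq J$.

$(c)\Rightarrow(b)$ For a tripotent $e\in J$, the space $W(e)_{sa}=W^1(e)$ is
spanned by the elements $c$ with $0\le c\le e$, and these lie in $J$.
\end{proof}

\section{Inner ideals in real JBW$^*$-triple factors}\label{sec factors}

For orthogonal tripotents $p,q\in W$, put
\[
V(p,q)=W_1(p)\cap W_1(q).
\]
This is a weak$^*$-closed subtriple. The following lemma is the analogue of
the fact that $pMq\ne\{0\}$ for non-zero projections $p,q$ in a von Neumann
factor $M$. It belongs to the standard theory of ideals generated by Peirce
spaces (compare \cite{McC,ER02}), and we include a proof for completeness.

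\begin{lemma}\label{l connected}
If $p,q$ are non-zero orthogonal tripotents in a factor $W$, then
$V(p,q)\neq\{0\}$.
\end{lemma}

\begin{proof}
Write $W_k=W_k(p)$, and let $K$ be the smallest weak$^*$-closed subtriple
containing $X=W_1+W_2$. We claim that $\{W,W,X\}\subseteq K$. We have
$\{X,X,X\}\subseteq K$, and the Peirce rules give $\{W,W_0,X\}\subseteq X$,
$\{W_0,W_2,X\}=\{0\}$ and $\{W_0,W_1,W_2\}\subseteq X$. It remains to consider
$\{x,y,z\}$ with $x\in W_0$ and $y,z\in W_1$. Here $\{y,x,p\}=0$,
$\{x,y,z\}\in W_0$ and $\{x,y,p\}\in W_1$, so \eqref{eq Jordan} gives
\[
\{x,y,z\}=2\{x,y,\{p,p,z\}\}=2\{\{x,y,p\},p,z\}\in K .
\]
This proves the claim.

By \eqref{eq Jordan}, the set $\{z\in K:\{W,W,z\}\subseteq K\}$ is a
weak$^*$-closed subtriple. It contains $X$, so it equals $K$. Thus $K$ is a
non-zero ideal, and $K=W$. If $V(p,q)$ were zero, then $X$, and hence $K$,
would lie in the subtriple $W_0(q)$. This is impossible because
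$q\notin W_0(q)$.
\end{proof}

We come to the central result. The first half of Step 3 below is a
coordinate-free form of the $2\times2$ computations in
\cite[Theorem 4.1 and Proposition 4.1]{LPSZ}. Because $T$ is an ideal, it is
enough to carry it out for one tripotent, and no minimal tripotents are
needed.

\begin{theorem}\label{t factor}
Let $W$ be a factor, and let $J$ be a weak$^*$-closed subtriple of rank at
least two which satisfies \eqref{eq H}. Then $J$ is an inner ideal of $W$.
\end{theorem}

\begin{proof}
Let $T=\{a\in J:\{a,W,J\}\subseteq J\}$. We must show that $T=J$.

\smallskip\noindent
\emph{Step 1: if $p,q\in J$ are orthogonal tripotents, then
$\{p,W,q\}\subseteq V(p,q)\subseteq J$.}

By the Peirce rules, $\{p,w,q\}$ vanishes for $w\in W_0(p)+W_2(p)$ and lies in
$W_1(p)$ for $w\in W_1(p)$. By symmetry it always lies in $W_1(q)$ as well,
which gives the first inclusion. If $x\in V(p,q)$, then $x\in W_2(p\pm q)$ and
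$Q(p)x=Q(q)x=0$. So \eqref{eq H} gives
\[
x\pm2\{p,x,q\}=2P^1(p\pm q)x\in J .
\]
Adding these two elements, we get $x\in J$.

\smallskip\noindent
\emph{Step 2: $T$ is a weak$^*$-closed ideal of $J$.}

It is a weak$^*$-closed subspace by separate continuity. For $a\in T$,
$x,y,b\in J$ and $w\in W$, identity \eqref{eq Jordan} gives
\[
\{\{x,y,a\},w,b\}=\{x,y,\{a,w,b\}\}+\{a,\{y,x,w\},b\}-\{a,w,\{x,y,b\}\}\in J.
\]
Hence $\{J,J,T\}\subseteq T$.

\smallskip\noindent
\emph{Step 3: $T$ contains a non-zero tripotent.}

By the rank hypothesis, $J$ contains non-zero orthogonal tripotents $p,q$. By
Lemma~\ref{l connected} and Step 1, there is a non-zero tripotent
$v\in V(p,q)\subseteq J$. We first show that
\begin{equation}\label{eq Qv}
Q(v)W\subseteq J .
\end{equation}
Let $x\in W_k(p)$ with $k\in\{0,2\}$. Then $Q(v)x\in W_{2-k}(p)$ and
$Q(v)^2x\in W_k(p)$, and the sum of these two elements is $2P^1(v)x\in J$.
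Applying $P_{2-k}(p)$, which preserves $J$, we obtain $Q(v)x\in J$. The same
argument works for $x\in W_0(q)$ and for $x\in W_2(q)$. If $x\in V(p,q)$, then
$Q(v)x\in V(p,q)\subseteq J$. These five subspaces span $W$, so \eqref{eq Qv}
holds.

Now let $w\in W$. For $b\in J$, \eqref{eq Jordan} and \eqref{eq Qv} give
\[
2\{v,w,L(v,v)b\}=\{b,v,Q(v)w\}+Q(v)\{v,b,w\}\in J .
\]
Thus $\{v,w,c\}\in J$ for all $c\in L(v,v)J=J_1(v)+J_2(v)$. By Step 1 the same
holds for every tripotent $c\in J_0(v)$, and hence for all $c\in J_0(v)$.
Therefore $v\in T$.

\smallskip\noindent
\emph{Step 4: $T=J$.}

Let $R$ be the complementary ideal of $T$ in $J$. If $R\neq\{0\}$, choose a
non-zero tripotent $u\in R$. It is orthogonal to $v$. Each $x\in V(v,u)$ lies
in $J$ by Step 1, so
\[
x=2\{v,v,x\}=2\{u,u,x\}\in T\cap R=\{0\}.
\]
This contradicts Lemma~\ref{l connected}.
\end{proof}

\section{Applications: from factors to general triples}\label{sec applications}

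The rank hypothesis of the main theorem refers to the atomic decomposition
\[
W=\Big(\bigoplus_{i}^{\infty}C_i\Big)\oplus^\infty W_{na}
\]
of \cite[Theorem 3.6]{PS} (see also \cite[Proposition 3.1]{FMaP}). All
summands are weak$^*$-closed ideals, and $W_{na}$ contains no minimal
tripotent. Each $C_i$ is a factor, namely a real Cartan factor or a complex
one regarded as a real triple. We call the $C_i$ the \emph{Cartan summands} of
$W$, and call $W$ \emph{atomic} if $W_{na}=\{0\}$.

We need only one consequence: \emph{a weak$^*$-closed ideal $C$ which is a
factor and contains a minimal tripotent $e$ is a Cartan summand}. Indeed,
$e\notin W_{na}$, so for some $i$ the element
$\pi_{C_i}(e)=\{e,\pi_{C_i}(e),e\}$ of $C\cap C_i$ is non-zero. As both
ideals are factors, $C=C\cap C_i=C_i$.

\begin{lemma}\label{l summands}
Let $J$ be a weak$^*$-closed subtriple of $W$ satisfying \eqref{eq H}, and let
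$C$ be a weak$^*$-closed ideal of $W$. Then $\pi_C(J)=J\cap C$, and this
subtriple satisfies \eqref{eq H} in $C$. If it has rank one, then all its
non-zero tripotents are minimal in $W$.
\end{lemma}

\begin{proof}
For $a\in J$ we have $Q(r(a))\pi_C(a)=\pi_C(Q(r(a))a)=\pi_C(a)$, so
$\pi_C(a)\in W^1(r(a))\subseteq J$. For a tripotent $e\in J\cap C$ we have
$C^1(e)=W^1(e)\subseteq J\cap C$. A projection $s\neq0,e$ in $W^1(e)$ would
give non-zero orthogonal tripotents $s$ and $e-s$ in $J\cap C$. In rank one
there is thus no such projection, and $W^1(e)=\mathbb Re$.
\end{proof}

Since the zero subspace is an inner ideal, the next result contains
\cite[Theorem 5.1]{LPSZ}, without its separability assumption. The use of
extreme points of an annihilator is borrowed from de Branges' proof of the
Stone--Weierstrass theorem \cite{dB}.

\begin{theorem}\label{t main}
Let $I$ be a closed subtriple of a real JB$^*$-triple $E$. Assume that
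\begin{enumerate}[$(a)$]
\item $I$ is Hahn--Banach smooth;
\item for each Cartan summand $C$ of $E^{**}$, the subtriple $\pi_C(I^{**})$
has rank at least two or is an inner ideal of $C$.
\end{enumerate}
Then $I$ is an inner ideal of $E$.
\end{theorem}

\begin{proof}
Put $W=E^{**}$ and $J=I^{**}$. By Lemma~\ref{l H}, $J$ satisfies
\eqref{eq H}. We may assume that $I\neq E$. Let $B$ be the closed unit ball of
the annihilator of $I$ in $E^*=W_*$, and let $f$ be an extreme point of $B$.
Then $\|f\|=1$ and $f$ vanishes on $J$.

Let $N$ be the largest weak$^*$-closed ideal of $W$ on which $f$ vanishes,
that is, the weak$^*$-closed span of all such ideals. Let $C$ be its
complement, so that $f=f\circ\pi_C$. We claim that $C$ is a factor. Otherwise
$C=C'\oplus^\infty C''$ for two non-zero weak$^*$-closed ideals of $W$. The
functionals $f'=f\circ\pi_{C'}$ and $f''=f\circ\pi_{C''}$ are non-zero by the
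maximality of $N$, and they vanish on $J$ by Lemma~\ref{l summands}. Moreover,
$f=f'+f''$ and $\|f'\|+\|f''\|=1$. So $f$ is a proper convex combination of
the distinct points $f'/\|f'\|$ and $f''/\|f''\|$ of $B$, a contradiction.

Next, $\pi_C(J)=J\cap C$ is an inner ideal of $C$. This is trivial if it is
zero, and follows from Lemma~\ref{l summands} and Theorem~\ref{t factor} if it
has rank at least two. If it has rank one, then $C$ contains a minimal
tripotent by Lemma~\ref{l summands}. In that case $C$ is a Cartan summand, and
$(b)$ applies.

For $a,b\in I$ and $x\in E$, it follows that
$\{\pi_C(a),\pi_C(x),\pi_C(b)\}\in J$, and hence
\[
f(\{a,x,b\})=f\big(\{\pi_C(a),\pi_C(x),\pi_C(b)\}\big)=0 .
\]
This holds for every extreme point $f$ of the weak$^*$-compact convex set $B$.
By the Krein--Milman theorem, all of $B$ annihilates $\{a,x,b\}$. Therefore
$\{a,x,b\}\in I$.
\end{proof}

\begin{remark}
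Conditions $(a)$ and $(b)$ are also necessary. An inner ideal $I$ satisfies
$(a)$ by Theorem~\ref{t hereditary}. By separate weak$^*$-continuity $I^{**}$
is an inner ideal of $E^{**}$, so each $\pi_C(I^{**})$ is an inner ideal of
$C$.
\end{remark}

We finish by recovering \cite[Theorems 3.1, 3.2, 4.1, 5.2 and 5.3,
Propositions 4.1 and 4.2]{LPSZ}. Recall that $W$ is \emph{reduced} if
$W_2(e)=\mathbb Re$ for each minimal tripotent $e$.

\begin{corollary}
Let $J$ be a weak$^*$-closed subtriple of an atomic real JBW$^*$-triple $W$.
Assume either that no $\pi_{C_i}(J)$ has rank one, or that $W$ is reduced.
Then $J$ is weak$^*$-Hahn--Banach smooth if and only if it is an inner ideal.
In that case, if $W$ is a complex JBW$^*$-triple, then $J$ is a complex
subspace.
\end{corollary}

\begin{proof}
A weak$^*$-closed inner ideal satisfies \eqref{eq H}, so it is
weak$^*$-Hahn--Banach smooth by Theorem~\ref{t hereditary weak}. Conversely,
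let $J$ be weak$^*$-Hahn--Banach smooth. Since $J$ is weak$^*$-closed,
Lemmas~\ref{l H} and \ref{l summands} give
$J=\bigoplus_i^\infty(J\cap C_i)$. The summands of rank at least two are inner
ideals by Theorem~\ref{t factor}. If $W$ is reduced and $a\neq0$ lies in a
summand of rank one, then $r(a)$ is minimal and
$Q(a)W\subseteq W_2(r(a))=\mathbb R\,r(a)$. By polarization that summand is an
inner ideal too. Hence so is $J$.

Finally, let $W$ be complex. Each $a\in J$ is $\{b,b,b\}$ for some $b\in J$,
and then $ia=\{b,-ib,b\}\in J$.
\end{proof}

\end{document}
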